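\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf On Darboux transformations of infinite order for the derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$-fold Darboux transformation with real eigenvalues for the derivative nonlinear Schr\"odinger equation is extended to infinite order. Every bounded Hankel operator defines, at almost every point of the unit circle, a Darboux transformation taking each smooth solution to a global smooth solution. Generic operators of finite rank give the known $n$-fold formulae, but the spectrum may also be continuous. The $n$-fold solutions converge, in measure with respect to one phase, for every strictly decreasing null sequence of eigenvalues. For the zero seed the solutions are, up to gauge, boundary values of solutions of the cubic Szeg\H o equation, whose time becomes the space variable. The examples include almost periodic solutions with infinitely many frequencies and no Diophantine condition.
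\end{abstract}

\noindent{\it Keywords:} Derivative nonlinear Schr\"odinger equation; Darboux transformation; Hankel operators; cubic Szeg\H o equation.

\noindent{\it 2020 Mathematics Subject Classification:} 35Q55, 37K10, 37K35, 47B35.

\section{Introduction}

The derivative nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{DNLS}
iq_t+q_{xx}=i(|q|^2q)_x
\end{equation}
describes Alfv\'en waves and self-steepening optical pulses. Its Lax pair was found by Kaup and Newell \cite{KN}.

Determinant formulae for its $n$-fold Darboux transformation were given in \cite{St,XHW}. Nimmo and Yilmaz \cite{NY} derived them in quasideterminant form from a Darboux theorem for a general class of operators. Coalescing eigenvalues are treated in \cite{GLL}, multi-periodic solutions in \cite{ZCTL}, and elliptic seeds in \cite{LT}. In all of these works $n$ is finite. Limits of infinite order are classical for the KdV equation \cite{GKZ}, and arise after rescaling for the cubic Schr\"odinger equation \cite{BLM}. For the DNLS equation, Wang and Wang \cite{WW} recently obtained such a limit from the zero seed. They let non-real eigenvalues condense on a domain and scale the norming constants by $1/n$.

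Here we pass to infinite order with real eigenvalues, for an arbitrary smooth seed and with no scaling or summability. The starting point is that the $n$-fold Darboux matrix of \cite{NY} is the Adamyan--Arov--Krein matrix \cite{AAK} of a Hankel operator of finite rank, evaluated at a point $z$ of the unit circle. The eigenvalues of the transformation are the singular values of this operator and of its shift. This leads to three results.
\begin{itemize}
\item Every bounded Hankel operator defines a Darboux transformation for almost every $z$ (Theorem \ref{main}).
\item The $n$-fold solutions converge in measure in $z$ for any $\lambda_1>\lambda_2>\cdots\to0$ and any phases. They converge for all phases and all $z$ if and only if $\sum\lambda_j<\infty$ (Theorem \ref{chain}).
\item For the zero seed the solutions are given by one resolvent formula. Up to gauge they solve the nonlocal, non-dispersive cubic Szeg\H o equation in the variables $(x,z)$, and the DNLS equation in the variables $(x,t)$ (Theorem \ref{vacuum}).
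\end{itemize}
To our knowledge this connection between the two equations is new. It yields almost periodic solutions of \eqref{DNLS}, in the sense of Besicovitch, with no small divisor condition (Theorem \ref{ap}). By comparison, the KAM construction of \cite{WY} gives almost periodic solutions of a DNLS equation with an external potential, for almost every potential.

We use two existing bodies of work. The first is the dressing method \cite{ZS,TU,FGZ}, with a vanishing lemma of the type in \cite{Zh}. The second is the spectral theory of a Hankel operator and its shift, due to G\'erard and Grellier \cite{GG1,GG2,GG3}. The parametrisation of symbols in Proposition \ref{finite}, the existence of the limit symbol in Theorem \ref{chain}, and the resolvent formula for the Szeg\H o flow are theirs. We derive them again because we need them in Darboux form.

Section \ref{lax} fixes the Lax pair. Section \ref{DT} contains a general Darboux theorem and identifies the transformations of finite order with Hankel operators. The transformations of infinite order are constructed in Section \ref{inf}, and particular solutions are described in Section \ref{PS}.

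\section{Derivative nonlinear Schr\"odinger equation}\label{lax}

Let $\sigma_1,\sigma_3$ be the Pauli matrices. Equation \eqref{DNLS} is the compatibility condition $U_t-V_x+[U,V]=0$ of the system $\psi_x=U\psi$, $\psi_t=V\psi$, where
\begin{equation}\label{UV}
U=-i\lambda^2\sigma_3+\lambda R,\qquad V=2\lambda^2U-i\lambda^2|q|^2\sigma_3+\lambda W.
\end{equation}
The matrices $R,W$ are Hermitian and off-diagonal, with $R_{12}=q$ and $W_{12}=iq_x+|q|^2q$. Putting $J(q)=\frac32|q|^4-2\,\mathrm{Im}(\bar qq_x)$, we have
\begin{equation}\label{traces}
\tfrac12\tr U^2=-\lambda^4+|q|^2\lambda^2,\qquad \tfrac12\tr V^2=-4\lambda^8+2J(q)\lambda^4+O(\lambda^2).
\end{equation}

A \emph{seed} is any smooth solution $q$ of \eqref{DNLS} on $\R^2$, with no condition at infinity. Its fundamental matrix $\Psi(x,t,\lambda)$, normalised by $\Psi(0,0,\lambda)=I$, is entire in $\lambda$, has determinant $1$, and equals $I$ at $\lambda=0$.

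Write $a^\#(\lambda)=\overline{a(\bar\lambda)}$. We call a matrix function \emph{admissible} if it has the form
\[
M=\begin{pmatrix}a&b\\ b^\#&a^\#\end{pmatrix},\qquad a\text{ even},\quad b\text{ odd}.
\]
Products and inverses of admissible matrices are admissible, and so are $U$, $V$ and $\Psi$. Every admissible $M$ satisfies
\begin{equation}\label{unitary}
M(\lambda)M(-\bar\lambda)^*=\det M(\lambda)\,I.
\end{equation}
Let $\G_\rho$ be the group of admissible matrices that are holomorphic and invertible for $\rho<|\lambda|\le\infty$ and equal $I$ at $\infty$. It carries the topology of locally uniform convergence. Convergence in $C^\infty(\R^2)$ means locally uniform convergence of all derivatives.

\section{Darboux theorems and Hankel operators}\label{DT}

\subsection{A general Darboux theorem}

\begin{theorem}\label{dress}
Let $q$ be a seed and $G_0\in\G_\rho$. There is exactly one family $G(x,t,\cdot)\in\G_\rho$, and one continuous real function $\Phi$ with $\Phi(0,0)=0$, such that
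\[
\tilde\Psi=e^{i\Phi\sigma_3/2}\,G\Psi G_0^{-1}
\]
extends to an entire function of $\lambda$ equal to $I$ at $\lambda=0$. If $v$ is the coefficient of $\lambda^{-1}$ in $G_{12}$, then
\begin{equation}\label{qtilde}
\tilde q=q[G_0]:=e^{i\Phi}(q+2iv)
\end{equation}
is a seed with fundamental matrix $\tilde\Psi$, and
\begin{equation}\label{Phi}
\Phi_x=|\tilde q|^2-|q|^2,\qquad \Phi_t=J(\tilde q)-J(q).
\end{equation}
Moreover $\det G=\det G_0$. The matrix $G(x,t,\cdot)$ and the functions $v,\Phi\in C^\infty(\R^2)$ depend continuously on $G_0$. Multiplying $G_0$ by a scalar element of $\G_\rho$ does not change $v$ or $\Phi$.
\end{theorem}

\begin{proof}
A scalar factor in $G_0$ only multiplies $G$ by the same factor, which is $1+O(\lambda^{-2})$. Since $(\det G_0)^{1/2}I\in\G_\rho$, we may assume $\det G_0=1$.

Fix $r>\rho$ and put $g=\Psi G_0^{-1}$. Let $P_-$ be the projection of $L^2(|\lambda|=r)$ onto the negative powers of $\lambda$. On row vectors $h=P_-h$ define $\mathcal Th=P_-(hg)$. As $\det g=1$, this Toeplitz operator is Fredholm of index zero \cite{CG}. If $\mathcal Th=0$, then $h_+=hg$ is holomorphic inside the circle, and by \eqref{unitary}
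\[
h_+(\lambda)h_+(-\bar\lambda)^*=h(\lambda)h(-\bar\lambda)^*\qquad(|\lambda|=r).
\]
The two sides define an entire function that vanishes at $\infty$, hence everywhere. On the imaginary axis the right side is $|h|^2$, so $h=0$. Thus $\mathcal T$ is invertible.

It follows that there is a unique $G=I+O(\lambda^{-1})$, holomorphic outside the circle, for which $Y=Gg$ is holomorphic inside. The relation $Y=Gg$ continues $G$ to $|\lambda|>\rho$ and $Y$ to the whole plane. Liouville's theorem gives $\det G=\det Y=1$, and uniqueness shows that $G$ and $Y$ are admissible. Therefore $Y|_{\lambda=0}=e^{-i\Phi\sigma_3/2}$ with $\Phi$ real. At the origin $G=G_0$ and $Y=I$. The operator $\mathcal T^{-1}$ is smooth in $(x,t)$, and it depends continuously on $G_0$ together with all its derivatives. The same then holds for $G$ and $\Phi$.

Put $D=e^{i\Phi\sigma_3/2}G$. The matrices
\[
\tilde U=\tilde\Psi_x\tilde\Psi^{-1}=D_xD^{-1}+DUD^{-1},\qquad \tilde V=\tilde\Psi_t\tilde\Psi^{-1}=D_tD^{-1}+DVD^{-1}
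\]
are entire, traceless and admissible, and they vanish at $\lambda=0$. Expansion at $\infty$ gives $\tilde U=-i\lambda^2\sigma_3+\lambda\tilde R$ with $\tilde R_{12}=\tilde q$. It also gives $\tilde V-2\lambda^2\tilde U=O(\lambda^2)$, so that $\tilde V=2\lambda^2\tilde U+\gamma\lambda^2\sigma_3+\lambda\tilde W$ with $\tilde W$ off-diagonal. From $D^{-1}\tilde UD=U+D^{-1}D_x$ and its analogue for $V$ we get
\begin{equation}\label{tr2}
\tfrac12\tr\tilde U^2=\tfrac12\tr U^2+\lambda^2\Phi_x+O(\lambda),\qquad
\tfrac12\tr\tilde V^2=\tfrac12\tr V^2+2\lambda^4\Phi_t+O(\lambda^3).
\end{equation}
The coefficient of $\lambda^6$ gives $\gamma=-i|\tilde q|^2$. The coefficient of $\lambda^3$ in $\tilde U_t-\tilde V_x+[\tilde U,\tilde V]=0$ now gives $\tilde W_{12}=i\tilde q_x+|\tilde q|^2\tilde q$, and the coefficient of $\lambda$ gives \eqref{DNLS} for $\tilde q$. Finally, \eqref{traces} and \eqref{tr2} give \eqref{Phi}.
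\end{proof}

Write $\Psi G_0^{-1}=\sum_kg_k\lambda^k$. The Laurent coefficients of $G$ solve $g_{-k}+\sum_{j\ge1}G_jg_{j-k}=0$ for $k\ge1$. Hence $v$ is given by a quasideterminant of infinite size:
\begin{equation}\label{quasi}
\begin{pmatrix}0&v\\ \bar v&0\end{pmatrix}=
\left|\begin{array}{cc}(g_{j-k})_{j,k\ge1}&(I,0,0,\dots)^T\\ (g_{-1},g_{-2},\dots)&\boxed{0}\end{array}\right| .
\end{equation}

\subsection{Iteration of elementary transformations}

For real $\lambda$, the Lax pair preserves the relation $|\psi_1|=|\psi_2|\neq0$. The ratio $f=\psi_2/\psi_1$ is then a global unimodular solution of the Riccati system of \cite{NY}, determined by its value at the origin. The elementary Darboux matrix of \cite{NY}, with eigenvalue $\mu>0$ and Riccati solution $f$, is
\[
\sigma_1-\frac\lambda\mu\diag(f,\bar f)=-\frac\lambda\mu\diag(f,\bar f)\left(I-\frac\mu\lambda\begin{pmatrix}0&\bar f\\ f&0\end{pmatrix}\right).
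\]
It annihilates $(1,f)^T$ at $\lambda=\mu$ and takes $q$ to $qf^2-2i\mu f$. The pair $(-\mu,-f)$ gives the same matrix, so negative eigenvalues add nothing.

Take $\lambda_1>\dots>\lambda_n>0$ with unimodular Riccati solutions $f_1,\dots,f_n$. The product of the $n$ steps is
\begin{equation}\label{nfold}
\frac{(-\lambda)^n}{\lambda_1\cdots\lambda_n}\diag(d,\bar d)\,G^{[n]},\qquad G^{[n]}=(I+\lambda^{-1}C_n)\cdots(I+\lambda^{-1}C_1).
\end{equation}
Here $|d|=1$. The matrix $C_j$ is Hermitian and off-diagonal, has norm $\lambda_j$, and depends only on the first $j$ steps. The product equals $\sigma_1^n$ at $\lambda=0$. By the uniqueness in Theorem \ref{dress}, $G^{[n]}$ is the matrix $G$ belonging to $G_0=G^{[n]}|_{(0,0)}$, and $e^{i\Phi/2}=d/d(0,0)$. The $n$-fold solution of \cite{NY} is therefore
\begin{equation}\label{qn}
q^{[n]}=d^2(q+2iv)=d(0,0)^2\,q[G_0],\qquad |v|\le\lambda_1+\dots+\lambda_n.
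\end{equation}

Let $n=2N$ or $n=2N-1$, and put $\lambda_{2N}=0$ in the second case. Set $\omega_j=-\bar f_{2j-1}$ and $\eta_j=-f_{2j}$, with $\eta_N$ arbitrary if $n$ is odd. Since $G^{[n]}(\lambda_j)$ annihilates $(1,f_j)^T$, each row $(A,B)$ of $\lambda^{2N}G^{[n]}$ satisfies
\begin{equation}\label{interp}
B(\lambda_{2j-1})=\omega_jA(\lambda_{2j-1}),\qquad A(\lambda_{2j})=\eta_jB(\lambda_{2j}),\qquad 1\le j\le N.
\end{equation}
The first row is \emph{normalised}: $A$ is even and monic of degree $2N$, and $B$ is odd of degree less than $2N$. These conditions form a square linear system for the coefficients. The next lemma shows that it is nonsingular on the whole closed polydisc.

\begin{lemma}\label{poly}
Let $\lambda_1>\dots>\lambda_{2N}\ge0$ and $|\omega_j|,|\eta_j|\le1$. If $A$ is even, $B$ is odd, both are polynomials of degree less than $2N$, and \eqref{interp} holds, then $A=B=0$.
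\end{lemma}

\begin{proof}
Define a real polynomial $F$ of degree at most $2N-1$ by $F(\lambda^2)=AA^\#-BB^\#$. Its coefficient of order $2N-1$ is at most $0$. By Lagrange interpolation this coefficient equals
\[
\sum_{j=1}^{2N}\frac{F(\lambda_j^2)}{\prod_{i\ne j}(\lambda_j^2-\lambda_i^2)}.
\]
The denominator has sign $(-1)^{j-1}$, and $(-1)^{j-1}F(\lambda_j^2)\ge0$ by \eqref{interp}. So every term vanishes and $F=0$. For imaginary $\lambda$ we have $F(\lambda^2)=|A|^2+|B|^2$, which proves the lemma.
\end{proof}

\subsection{Hankel operators}

Let $\Hd\subset L^2(\T,dm)$ be the Hardy space of the unit disc, where $m$ is normalised Lebesgue measure. Let $\Pi$ be the projection onto $\Hd$, and $S$ the multiplication by $z$. The antilinear Hankel operator with symbol $u\in\Hd$ is $Hh=H_uh=\Pi(u\bar h)$. It is bounded exactly when $u\in\mathrm{BMOA}$ \cite{Pe}. In that case $u=H1$, $\ip{Hh,h'}=\ip{Hh',h}$, and $H^2$ is linear and non-negative. The shifted operator $K=S^*H=HS$ satisfies
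\[
K^2=H^2-\ip{\cdot,u}u .
\]
By Nehari's theorem \cite{Pe}, $Hh=\Pi(\chi\bar h)$ for some $\chi$ with $\|\chi\|_\infty=\|H\|$. Since $\|\Pi\|_{L^p\to L^p}\le Cp$, we obtain
\begin{equation}\label{Lp}
\|H^k1\|_{L^p}\le(Cp\|H\|)^k,\qquad 2\le p<\infty .
\end{equation}

Introduce the $\Hd$-valued functions
\begin{align*}
a(\lambda)&=\lambda^2(\lambda^2-H^2)^{-1}1=\sum_{k\ge0}\lambda^{-2k}H^{2k}1,\\
b(\lambda)&=\lambda(\lambda^2-H^2)^{-1}u=\sum_{k\ge0}\lambda^{-2k-1}H^{2k+1}1,
\end{align*}
and the scalar function $\Delta(\lambda)=\ip{a,1}=1+\ip{(\lambda^2-H^2)^{-1}u,u}$. For real $\lambda$ with $|\lambda|>\|H\|$, the pair $a,b$ is the unique solution of
\begin{equation}\label{ab}
Ha=\lambda b,\qquad Hb=\lambda(a-1).
\end{equation}
These relations hold for all real $\lambda$ with $\lambda^2$ outside the spectrum of $H^2$, and so does
\begin{equation}\label{Kb}
K^2b=\lambda^2b-\lambda\Delta(\lambda)u .
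\end{equation}
Since $\|H^k1\|\le\|H\|^k$, for almost every $z\in\T$ the two series converge at $z$ for all $|\lambda|>\|H\|$. Their values form the Adamyan--Arov--Krein matrix
\[
\A_u(z)=\begin{pmatrix}a(z,\lambda)&b(z,\lambda)\\ b^\#(z,\lambda)&a^\#(z,\lambda)\end{pmatrix}.
\]

We call $u$ \emph{simple} if $H$ has finite rank and $u$ is cyclic for $H^2$ on the range of $H$. Put $P=\prod_{j\le N}(\lambda^2-\lambda_{2j-1}^2)$.

\begin{proposition}\label{finite}
Let $\lambda_1>\dots>\lambda_{2N}\ge0$ and $\omega,\eta\in\T^N$. Let $(A_z,B_z)$ be the normalised solution of \eqref{interp} with $\eta$ replaced by $z\eta$, and let $u(z)$ be the coefficient of $\lambda^{2N-1}$ in $B_z$. Then $u$ is simple, the non-zero eigenvalues of $H^2$ are the $\lambda_{2j-1}^2$, and
\begin{equation}\label{ident}
a=\frac{A_z}P,\qquad b=\frac{B_z}P,\qquad \det\A_u(z)=\Delta=\prod_{j\le N}\frac{\lambda^2-\lambda_{2j}^2}{\lambda^2-\lambda_{2j-1}^2}.
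\end{equation}
Every non-zero simple symbol arises in this way. If $e_j$ and $h_j=He_j$ are the components of $1$ and $u$ in the eigenspace of $\lambda_{2j-1}^2$, then
\begin{equation}\label{data}
h_j=\lambda_{2j-1}\omega_je_j,\qquad a(\lambda_{2j})=\eta_jSb(\lambda_{2j}).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{poly}, $A_z$ and $B_z$ are rational in $z$, with no poles in $|z|\le1$. For $|z|=1$ they form the first row of a matrix $\lambda^{2N}G^{[n]}$, so the row $(B_z^\#,A_z^\#)$ satisfies the same conditions. Hence so does
\[
(\hat A,\hat B)=\lambda(B_z^\#,A_z^\#)-\overline{u(z)}\,(A_z,B_z).
\]
Here $\hat A$ is even of degree at most $2N-2$, and $\hat B$ is odd and monic of degree $2N+1$. By Lemma \ref{poly} these conditions determine $(\hat A,\hat B)$ and extend it holomorphically to $|z|\le1$. At $z=0$ the polynomial $\hat A$ vanishes at every $\lambda_{2j}$, so $\hat A=0$, and then $\hat B=\lambda P$.

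Put $a=A_z/P$ and $b=B_z/P$, and let $\lambda$ be real and large. We have shown that $\lambda\bar b-\bar ua$ and $\lambda(\bar a-1)-\bar ub$ belong to $z\Hd$. Conjugating and applying $\Pi$ gives \eqref{ab}, which proves the first two formulae in \eqref{ident}. Setting $z=0$ gives the product for $\Delta$. The determinant follows from $\det G^{[n]}=\prod_j(1-\lambda_j^2/\lambda^2)$.

The poles of $\Delta$ show that each $\lambda_{2j-1}^2$ is an eigenvalue of $H^2$ with $e_j\ne0$. In the linear system $z$ occurs only in the $N$ columns belonging to $B$. By Cramer's rule, $u$ therefore has a numerator of degree at most $N-1$ and a denominator of degree at most $N$. Kronecker's theorem gives $\operatorname{rank}H\le N$, so $u$ is simple. The relations \eqref{data} restate \eqref{interp}.

Conversely, let $u\ne0$ be simple, and denote the non-zero eigenvalues of $H^2$ by $\lambda_1^2>\lambda_3^2>\dots>\lambda_{2N-1}^2$. Each eigenspace is a line invariant under $H$. This gives the first relation in \eqref{data}, with $|\omega_j|=1$. The zeros $\lambda_{2j}^2$ of
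\[
\Delta=1+\sum_j\frac{\|h_j\|^2}{\lambda^2-\lambda_{2j-1}^2}
\]
interlace with its poles. The last zero is non-negative, because $\Delta(0)=\|a(0)\|^2$, where $a(0)$ is the projection of $1$ onto $\ker H$.

If $\lambda=\lambda_{2j}>0$, then $b$ is an eigenvector of $K^2$ by \eqref{Kb}. Every eigenvector with this eigenvalue is a multiple of $(\lambda^2-H^2)^{-1}u$, so $Kb=\lambda\eta_jb$ with $|\eta_j|=1$. On the other hand $Kb=\lambda S^*a$ by \eqref{ab}, and $\ip{a,1}=0$. Hence $a=\eta_jSb$. If $\lambda_{2N}=0$, then $a(0)=b(0)=0$. So \eqref{data} holds, and $(Pa,Pb)$ is the normalised solution $(A_z,B_z)$.
\end{proof}

\begin{lemma}\label{approx}
Let $u_n\to u$ in $\Hd$ with $\|H_{u_n}\|\le\rho$. Then $H_{u_n}\to H_u$ strongly. A subsequence of $\A_{u_n}(z)$ converges to $\A_u(z)$, locally uniformly in $\rho<|\lambda|\le\infty$, for almost every $z$. Every non-zero $u\in\mathrm{BMOA}$ is such a limit of simple symbols, with $\rho=\|H_u\|$.
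\end{lemma}

\begin{proof}
The operators converge on polynomials and are uniformly bounded, so they converge strongly. By dominated convergence,
\[
\sum_kr^{-k}\|H_{u_n}^k1-H_u^k1\|\to0\qquad\text{for every }r>\rho.
\]
A diagonal subsequence gives the second claim.

The Fej\'er means of $u$ are averages of rotations of $u$, so their Hankel norms are at most $\|H_u\|$. After shrinking them slightly, it suffices to show that simple symbols are dense among polynomials of degree less than $N$, for $N\ge2$. The Gram determinant of $u,H^2u,\dots,H^{2N-2}u$ is a polynomial in the real and imaginary parts of the coefficients. It does not vanish at $u=z^{N-1}+z^{N-2}$, an example from \cite{GG1}. Indeed, on polynomials of degree less than $N$, the operator $H$ is then invertible and $H^2$ is tridiagonal with non-zero off-diagonal entries. So $1$ is cyclic, and hence so is $u=H1$.
\end{proof}

\section{Constructing solutions of infinite order}\label{inf}

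\begin{theorem}\label{main}
Let $u\in\mathrm{BMOA}$ and $\rho=\|H_u\|$.
\begin{enumerate}
\item[(i)] There is a set $Z\subset\T$ of full measure such that $\A_u(z)\in\G_\rho$ and $\det\A_u(z)=\Delta$ for $z\in Z$. For every $z\in Z$ and every seed $q$, the function
\[
q[u,z]:=q[\A_u(z)],
\]
given by \eqref{qtilde}--\eqref{quasi}, is a smooth solution of \eqref{DNLS} on $\R^2$.
\item[(ii)] If $u$ is simple, with data $\lambda_j,\omega_j,\eta_j$, then $q[u,z]$ is, up to a constant phase, the $n$-fold transform of $q$ with eigenvalues $\lambda_j$ and
\begin{equation}\label{phases}
f_{2j-1}(0,0)=-\bar\omega_j,\qquad f_{2j}(0,0)=-z\eta_j .
\end{equation}
Every transform with distinct positive eigenvalues and unimodular $f_j$ is obtained in this way.
\item[(iii)] If $u_n\to u$ in $\Hd$ and $\sup_n\|H_{u_n}\|<\infty$, then $q[u_n,z]\to q[u,z]$ in $C^\infty(\R^2)$, in measure with respect to $z$. In particular, for almost every $z$ the solution $q[u,z]$ is a limit of transforms of $q$ of finite order, with eigenvalues in $(0,\rho]$.
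\end{enumerate}
\end{theorem}

\begin{proof}
The case $u=0$ of (i) is trivial. Otherwise approximate $u$ by simple symbols as in Lemma \ref{approx}. The identity $\det\A=\Delta$ in \eqref{ident} passes to the limit for almost every $z$. For $|\lambda|>\rho$, the value $\Delta(\lambda)$ is an average of numbers $(1-k/\lambda^2)^{-1}$ with $0\le k\le\rho^2$, all of which have real part greater than $\frac12$. So $\Delta\neq0$ there, and Theorem \ref{dress} gives (i).

For simple $u$, Proposition \ref{finite} gives $\A_u(z)=\lambda^{2N}P^{-1}G^{[n]}|_{(0,0)}$. Scalar factors are immaterial, so (ii) follows from \eqref{qn}.

In (iii), Lemma \ref{approx} and the continuity in Theorem \ref{dress} show that every subsequence has a further subsequence converging for almost every $z$. This is convergence in measure. The last assertion follows from (ii) and the last part of Lemma \ref{approx}.
\end{proof}

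We now prescribe the eigenvalues. Let $\theta=(\omega_1,\eta_1,\omega_2,\eta_2,\dots)\in\T^\infty$, and let $u_{n,\theta}$ be the simple symbol built from the first $n$ eigenvalues and phases.

\begin{theorem}\label{chain}
Let $\lambda_1>\lambda_2>\cdots\to0$. The symbols $u_{n,\theta}$ converge in $\Hd$, uniformly in $\theta$, to a symbol $u_\theta\in\mathrm{BMOA}$. For every seed $q$ and every $\theta$, the $n$-fold transforms with phases \eqref{phases} satisfy
\[
d(0,0)^{-2}q^{[n]}\to q[u_\theta,z]\quad\text{in }C^\infty(\R^2),\text{ in measure with respect to }z.
\]
They converge for every $\theta$ and every $z$ if and only if $\sum\lambda_j<\infty$.
\end{theorem}

\begin{proof}
\emph{Compactness.} Let $u=u_{n,\theta}$. We have $Hz^k=S^{*k}u$, and the norm of this vector is non-increasing in $k$. Ky Fan's inequality gives
\[
\|S^{*l}u\|^2\le\frac1l\sum_{k<l}\ip{H^2z^k,z^k}\le\frac1l\sum_{j\le l}\lambda_{2j-1}^2 .
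\]
The right side tends to $0$ as $l\to\infty$ and does not depend on $n$ or $\theta$. Since also $\|u\|\le\lambda_1$, the symbols form a precompact subset of $\Hd$.

\emph{Uniqueness of the limit.} Suppose $n_k\to\infty$, $\theta_k\to\theta$ and $u_{n_k,\theta_k}\to u$. We show that $u$ depends only on $\theta$. By compactness, this proves the uniform convergence.

The Hankel operators converge strongly, and the spectra of their squares lie in the closed set $\{0,\lambda_1^2,\lambda_3^2,\dots\}$. Hence the resolvents converge strongly, and so do the spectral projections at each $\lambda_{2j-1}^2$. It follows that $u$ satisfies \eqref{data} for all $j$, and that
\[
\Delta=\prod_{j\ge1}\frac{\lambda^2-\lambda_{2j}^2}{\lambda^2-\lambda_{2j-1}^2}.
\]
The product converges because $\sum_j(\lambda_{2j-1}^2-\lambda_{2j}^2)\le\lambda_1^2$. Its residues determine the numbers $\|h_j\|>0$.

Let $\mathcal M$ be the closed span of the orthogonal vectors $h_j$. It contains $u=\sum h_j$ and is invariant under $H^2$ and $K^2$, both of which are compact on it. Suppose $K^2h=\kappa h$ with $\kappa\neq0$ and $0\ne h\in\mathcal M$, so that $(H^2-\kappa)h=\ip{h,u}u$. If $\kappa=\lambda_{2j-1}^2$, pairing with $h_j$ gives $\ip{h,u}=0$. Then $h$ is a multiple of $h_j$, which is impossible since $\ip{h_j,u}\ne0$. Therefore $h$ is a multiple of $(\kappa-H^2)^{-1}u$, and $\kappa$ is one of the zeros $\lambda_{2j}^2$ of $\Delta$.

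Thus $\mathcal M$ is spanned by the vectors $b(\lambda_{2j})$ and the kernel of $K|_{\mathcal M}$. By \eqref{ab} and \eqref{data}, $Kb(\lambda_{2j})=\lambda_{2j}\eta_jb(\lambda_{2j})$. So $K$ preserves $\mathcal M$, and its matrix in the basis $h_j$ is determined by the eigenvalues and $\theta$. The same is true of $S^*$, because $S^*h_j=Ke_j$ and $e_j=\bar\omega_jh_j/\lambda_{2j-1}$. This determines the Taylor coefficients
\[
\hat u(k)=\ip{S^{*k}u,1}=\Big\langle S^{*k}\sum_jh_j,\sum_je_j\Big\rangle .
\]

\emph{The solutions.} Convergence in measure now follows from Theorem \ref{main}. If $\sum\lambda_j<\infty$, the product $G^{[n]}|_{(0,0)}$ in \eqref{nfold} converges in $\G_{\lambda_1}$ for all phases, and Theorem \ref{dress} applies. If $\sum\lambda_j=\infty$, take $z=\omega_j=\eta_j=1$. Then \eqref{interp} gives $A-B=\prod_j(\lambda-\lambda_j)$. Hence $v(0,0)=\lambda_1+\dots+\lambda_n$, and $|q^{[n]}(0,0)|\to\infty$.
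\end{proof}

\section{Particular solutions}\label{PS}

\subsection{Solutions for the vacuum}

Let $q=0$ and $\varphi(k)=2xk+4tk^2$. The Riccati solutions are $f_j=f_j(0,0)e^{i\varphi(\lambda_j^2)}$, so the phases evolve by
\begin{equation}\label{flow}
\omega_j\mapsto e^{-i\varphi(\lambda_{2j-1}^2)}\omega_j,\qquad \eta_j\mapsto e^{i\varphi(\lambda_{2j}^2)}\eta_j .
\end{equation}

\begin{theorem}\label{vacuum}
Let $u_0\in\mathrm{BMOA}$ be non-zero, with operators $H,K$ and $\rho=\|H\|$. For $|z|<1$ put
\begin{equation}\label{formula}
u(x,t;z)=\Big\langle\big(1-z\,e^{-i\varphi(H^2)}e^{i\varphi(K^2)}S^*\big)^{-1}e^{-i\varphi(H^2)}u_0,\;1\Big\rangle .
\end{equation}
For $z\in Z$ let $q_z=2ie^{i\Phi}v_z$ be the transform of the zero seed by $\A_{u_0}(z)$.
\begin{enumerate}
\item[(i)] For each $(x,t)$, the function $u(x,t;\cdot)$ lies in $\mathrm{BMOA}$, and its boundary values are $v_z(x,t)$ for almost every $z$. Moreover $\int_\T|q_z(x,t)|^2dm=4\|u_0\|^2$.
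\item[(ii)] With these boundary values, $u$ solves the cubic Szeg\H o equation
\begin{equation}\label{szego}
iu_x=2\Pi(|u|^2u)
\end{equation}
for each $t$. For each $z\in Z$ it is a smooth solution of the Gerdjikov--Ivanov form of the DNLS equation,
\begin{equation}\label{GI}
iu_t+u_{xx}+4iu^2\bar u_x+8|u|^4u=0 .
\end{equation}
\item[(iii)] There is an absolute constant $C$ such that, for almost every $z$,
\[
\limsup_{|x|+|t|\to\infty}\frac{|q_z(x,t)|}{\log(|x|+|t|)}\le C\rho .
\]
\end{enumerate}
\end{theorem}

At $t=0$, formula \eqref{formula} is the solution formula for the cubic Szeg\H o equation found in \cite{GG3} and extended to rough data in \cite{GP2}. Analogous formulae for the Szeg\H o hierarchy are also given in \cite{GG3}. The new fact is that its boundary values solve a local equation.

\begin{proof}
(i) Suppose first that $u_0$ is simple. The matrix $G(x,t)$ is then $\A_w(z)$, where $w$ is the simple symbol with the evolved phases \eqref{flow}. We must show that $w$ is given by \eqref{formula}. Fix $|z|<1$ and put
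\[
X=e^{-i\varphi(H^2)},\qquad T=Xe^{i\varphi(K^2)}S^*,\qquad \ell(h)=\ip{(1-zT)^{-1}h,1}.
\]
Then $\ell(h)=\ip{h,1}+z\ell(Th)$, and in particular $\ell(1)=1$. With $a,b$ belonging to $u_0$, the polynomials $A=P\ell(a)$ and $B=P\ell(Xb)$ form a normalised pair. The first relation in \eqref{data} gives
\[
B(\lambda_{2j-1})=e^{-i\varphi(\lambda_{2j-1}^2)}\omega_jA(\lambda_{2j-1}).
\]
At $\lambda=\lambda_{2j}$, the second relation and \eqref{Kb} give $\ip{a,1}=0$ and $Ta=e^{i\varphi(\lambda_{2j}^2)}\eta_jXb$. Hence
\[
A(\lambda_{2j})=ze^{i\varphi(\lambda_{2j}^2)}\eta_jB(\lambda_{2j}).
\]
By Lemma \ref{poly}, $w(z)$ is the coefficient of $\lambda^{2N-1}$ in $B$, which is $\ell(Xu_0)$. This is \eqref{formula}.

In general, choose simple symbols $u_n\to u_0$ with $\|H_{u_n}\|\le\rho$ and $\A_{u_n}(z)\to\A_{u_0}(z)$ almost everywhere. Fix $(x,t)$. The evolved symbols $u_n(x,t;\cdot)$ have Hankel norm at most $\rho$, so they are bounded in $L^4$ by \eqref{Lp}. By Theorem \ref{dress} they converge almost everywhere to $v_z(x,t)$, and hence they converge in $L^2$. Inside the disc they converge to \eqref{formula}, because all the operators in it converge strongly. This identifies the boundary values. Lemma \ref{approx} then gives
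\begin{equation}\label{GA}
\|H_{u(x,t)}\|\le\rho,\qquad G(x,t)=\A_{u(x,t)}(z)\quad\text{for almost every }z.
\end{equation}
Since $\det G=\det G_0$, the function $\Delta$ is conserved. Its coefficient of $\lambda^{-2}$ is $\|u\|^2$.

(ii) By \eqref{Phi}, $\Phi_x=|q_z|^2=4|u|^2$ and $\Phi_t=J(q_z)$. Substituting $q_z=2ie^{i\Phi}u$ into \eqref{DNLS} gives \eqref{GI}.

The identity $D_x=\tilde UD-DU$ reads
\[
G_x=\begin{pmatrix}-i\lambda^2-2i|u|^2&2i\lambda u\\-2i\lambda\bar u&i\lambda^2+2i|u|^2\end{pmatrix}G+i\lambda^2G\sigma_3 .
\]
Put $p=\Pi(|u|^2)$. By \eqref{GA}, the coefficient of $\lambda^{-2}$ in $G_{11}$ is $p$, and that of $\lambda^{-3}$ in $G_{12}$ is $\Pi(u\bar p)$. The coefficient of $\lambda^{-1}$ in the $(1,2)$ entry of the identity is therefore
\[
iu_x=2\big(\Pi(u\bar p)+u(|u|^2-\bar p)\big).
\]
The function $|u|^2-\bar p=p-\|u\|^2$ is holomorphic in $z$. So the right side equals $2\Pi(|u|^2u)$, which is \eqref{szego}.

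(iii) The matrices $G_xG^{-1}$ and $G_tG^{-1}$ consist of the negative powers of $\lambda$ in $i\lambda^2G\sigma_3G^{-1}$ and $2i\lambda^4G\sigma_3G^{-1}$ respectively. So every derivative of $u$ in $x,t$ is a fixed polynomial in the Laurent coefficients of $G$. By \eqref{GA} and \eqref{Lp}, it is bounded in each $L^p(\T)$, uniformly in $(x,t)$.

By \eqref{Lp} there is also an absolute constant $c>0$ such that $F=\exp\big(c\sqrt{1+|u|^2/\rho^2}\big)$ is uniformly bounded in $L^2(\T)$. Hence $F$, $F_x$, $F_t$ and $F_{xt}$ are uniformly bounded in $L^1(\T)$. On the unit square $Q_{kl}$ centred at $(k,l)\in\mathbb Z^2$,
\[
\sup_{Q_{kl}}F\le\int_{Q_{kl}}\big(F+|F_x|+|F_t|+|F_{xt}|\big)\,dx\,dt .
\]
It follows that $\sum_{k,l}(1+|k|+|l|)^{-3}\sup_{Q_{kl}}F$ is integrable in $z$, and so finite almost everywhere. Taking logarithms proves (iii).
\end{proof}

\subsection*{Case 1 ($n=2$)}
Solving \eqref{interp} gives
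\[
u_0(z)=\frac{\omega_1(\lambda_1^2-\lambda_2^2)}{\lambda_1-z\omega_1\eta_1\lambda_2},\qquad
q^{[2]}=-2i(\lambda_1^2-\lambda_2^2)\frac{\lambda_1f_1-\lambda_2f_2}{(\lambda_2f_1-\lambda_1f_2)^2}.
\]
Thus the two-fold solution of \cite{NY} with real eigenvalues comes from a Szeg\H o solution with a single rotating pole.

\subsection*{Case 2 (continuous spectrum)}
For $u_0=\sum_{k\ge0}z^k/(k+1)$, the matrix of $H$ is the Hilbert matrix. Its spectrum is $[0,\pi]$ and is purely absolutely continuous \cite{Ro}. The poles and zeros of $\Delta$, which in \eqref{ident} were the eigenvalues of the transformation, are replaced by a cut. The solutions satisfy $\int_\T|q_z|^2dm=2\pi^2/3$.

More generally, let $\nu$ be a measure on $(0,\infty)$ with bounded support and $\int s^{-2}d\nu\le1$. By \cite{GP1} (see also \cite[Section 2]{GPT}), it is the spectral measure of $(H^2)^{1/2}$ with respect to $u_0$, for some $u_0\in\mathrm{BMOA}$. So every function $\Delta=1+\int(\lambda^2-s^2)^{-1}d\nu(s)$ of this kind is the determinant of a Darboux matrix in Theorem \ref{main}.

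\subsection*{Case 3 ($n=\infty$)}
Let $\lambda_1>\lambda_2>\cdots\to0$ and $z=1$, and give $\T^\infty$ its Haar measure. Replacing $\eta$ by $z\eta$ preserves this measure. Hence, by Theorem \ref{chain}, the normalised $n$-fold transforms of the vacuum converge in measure in $\theta$. Call the limit $q_\theta=2ie^{i\Phi}v_\theta$.

Below, means are taken over discs in $\R^2$ whose radius tends to infinity. A function is \emph{Besicovitch almost periodic} if it is a mean square limit of trigonometric polynomials.

\begin{theorem}\label{ap}
For almost every $\theta$ the following hold.
\begin{enumerate}
\item[(i)] The function $v_\theta$ is Besicovitch almost periodic in $(x,t)$. If $\prod_j\lambda_{2j}/\lambda_{2j-1}>0$, then so is $q_\theta$.
\item[(ii)] Suppose the $\lambda_j^2$ are rationally independent. Then $|q_\theta|^2$ has mean $4\sum_j(-1)^{j-1}\lambda_j^2$, and each $(-2\lambda_{2j-1}^2,-4\lambda_{2j-1}^4)$ is a frequency of $v_\theta$. In particular $q_\theta$ is not one of the transforms \eqref{qn} of the vacuum. It is bounded if and only if $\sum\lambda_j<\infty$.
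\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau_{x,t}$ be the flow \eqref{flow} on $\T^\infty$, and put $w_n(\theta)=u_{n,\theta}(1)$. By rotation invariance,
\[
\int|w_n-w_{n'}|^2d\theta=\int\|u_{n,\theta}-u_{n',\theta}\|^2d\theta .
\]
So $w_n$ converges in $L^2(\T^\infty)$ to some $w$. Passing to a subsequence, we get $v_\theta(x,t)=\lim w_n(\tau_{x,t}\theta)=w(\tau_{x,t}\theta)$ for almost every $\theta$.

(i) Each $w_n(\tau_{x,t}\theta)$ is continuous and quasi-periodic. By Wiener's ergodic theorem \cite{Wi}, the mean of $|w-w_n|^2$ along the orbit of $\theta$ exists for almost every $\theta$, and its integral over $\theta$ is $\|w-w_n\|^2$. Along a subsequence these means therefore tend to $0$ almost everywhere. This proves the claim for $v_\theta$.

Now let $\delta=\prod_j\lambda_{2j}^2/\lambda_{2j-1}^2>0$ and let $n$ be even. A subscript or superscript $n$ refers to $u_{n,\theta}$. Setting $\lambda=0$ in \eqref{nfold} gives $dA(0)=\lambda_1\cdots\lambda_n$, that is,
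\[
d^2=\frac{\overline{a_n(0)}^{\,2}}{\Delta_n(0)},\qquad a_n(0)=1-\sum_je_j^{(n)} .
\]
We have $e_j^{(n)}\to e_j$ for each $j$, and
\[
\sum_j\|e_j^{(n)}\|^2=1-\Delta_n(0)\to1-\delta=1-\lim_{y\downarrow0}\Delta(iy)=\sum_j\|e_j\|^2 .
\]
By orthogonality $a_n(0)$ converges in $\Hd$. So the unimodular functions $d^2$ converge in $L^2(\T^\infty)$, and so does $2id^2w_n$. The previous argument now applies to $q^{[n]}$, whose limit is $q_\theta$ times a constant phase.

(ii) The flow is now ergodic, so means along almost every orbit are integrals over $\T^\infty$. The mean of $|q_\theta|^2$ is $4\|w\|^2=4\int\|u_\theta\|^2d\theta$, and $\|u_\theta\|^2=\sum_j(-1)^{j-1}\lambda_j^2$ by the product formula for $\Delta$.

Averaging $w$ over the rotations $\eta\mapsto z\eta$ gives $\ip{u_\theta,1}=\sum_j\omega_j\|h_j\|^2/\lambda_{2j-1}$. Hence
\[
\int w\,\bar\omega_j\,d\theta=\|h_j\|^2/\lambda_{2j-1}\ne0,
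\]
which gives the stated frequencies. Infinitely many of them are rationally independent. By \eqref{Phi}, a solution determines $v$, and $v$ is quasi-periodic for a transform \eqref{qn} of the vacuum. So $q_\theta$ is not such a transform.

If $\sum\lambda_j<\infty$, then $|q_\theta|\le2\sum\lambda_j$ by \eqref{qn}. Suppose $\sum\lambda_j=\infty$. By ergodicity it suffices to show that $w\notin L^\infty$. If $|w|\le C$, then $|u_\theta|\le C$ in the disc for almost every $\theta$, and by continuity for every $\theta$.

Take all phases equal to $1$. The system \eqref{interp} is then real, so $u_\theta$ and the $e_j$ have real Taylor coefficients, and $He_j=\lambda_{2j-1}e_j$. The matrices $(\hat u_{n,\theta}(k+l))_{k,l}$ are non-negative, and hence so is $(\hat u_\theta(k+l))_{k,l}$. Its diagonal entries $\hat u_\theta(2k)\ge0$ have sum at least $\sum_j\lambda_{2j-1}=\infty$. Therefore $u_\theta(r)+u_\theta(-r)\to\infty$ as $r\uparrow1$, a contradiction.
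\end{proof}

\subsection{Solutions for non-zero seeds}

Theorems \ref{main} and \ref{chain} hold for every seed, with the same set $Z$. Formula \eqref{quasi} is explicit whenever $\Psi$ is known. For the plane wave $q=ke^{i\alpha}$ with $\alpha=\beta[x-(\beta-k^2)t]$ and $k,\beta$ real, used in \cite{NY}, one has
\[
\Psi=e^{i\alpha\sigma_3/2}\exp\Big\{\big[x+(k^2-\beta+2\lambda^2)t\big]\big[-i(\lambda^2+\tfrac\beta2)\sigma_3+\lambda k\sigma_1\big]\Big\}.
\]
Inserting the Laurent coefficients of $\Psi\A_u(z)^{-1}$ into \eqref{quasi} gives global smooth solutions for every $u\in\mathrm{BMOA}$ and $z\in Z$. The seed may equally be a multi-soliton or a rogue wave, so finitely many non-real eigenvalues can be combined with the transformations of Section \ref{inf}.

\section{Conclusion}

The $n$-fold Darboux transformations of the DNLS equation with real eigenvalues are the finite rank members of a family indexed by all bounded Hankel operators. Every member maps smooth solutions to global smooth solutions, at almost every point of the circle. As a consequence, the $n$-fold formula has a limit in measure for every strictly decreasing null sequence of eigenvalues. Summability is needed only to remove the exceptional phases. For the zero seed, the construction shows that the boundary values of the flow \eqref{formula}, which extends the cubic Szeg\H o flow, solve the DNLS equation after a gauge transformation.

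We have not treated unbounded Hankel operators or infinitely many non-real eigenvalues, and we have not described the exceptional set $\T\setminus Z$.

\end{document}
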